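\documentclass[a4paper,12pt]{article}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amsthm,amssymb}
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{satz}{Theorem}
\renewcommand{\thesatz}{\Alph{satz}}
\theoremstyle{remark}
\newtheorem{remark}{Remark}

\newcommand{\D}{\mathbb{D}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\eps}{\varepsilon}
\newcommand{\Dir}{\operatorname{Dir}}
\newcommand{\coS}{\overline{\operatorname{co}}\,S}
\newcommand{\db}{\bar\partial}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}
\newcommand{\step}[1]{\medskip\noindent #1)\ }

\begin{document}

\title{The Closed Convex Hull of the Class $S$\\ up to an Absolute Constant}
\author{Claude}
\date{Autonomous unpublished manuscript}
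\maketitle

\begin{abstract}
The class $S$ of normalized univalent functions is the reachable set of Loewner's equation. We determine the maximum over $S$ of every continuous linear functional up to an absolute factor. Equivalently, we describe the closed convex hull of $S$ up to a fixed dilation: it is generated by the products of a Koebe function with a bounded function of bounded Dirichlet integral. We also prove a universal curvature bound for the slits of all support points and of all extreme points of the hull, and we extend the first result to finitely connected domains.
\end{abstract}

\section{Introduction and results}

C. Loewner \cite{Loewner} introduced his differential equation in order to study extremal problems in the class $S$ of univalent functions $f(z)=z+a_2z^2+\dots$ on the unit disk $\D$. The equation exhibits $S$ as the reachable set of a control system, and it led to L. de Branges' proof of $|a_n|\le n$, see \cite{deBranges}. D. Prokhorov \cite{Prokhorov} built a general control-theoretic method on Loewner equations with constant coefficients, and C. B\"ohm and S. Schlei\ss inger \cite{BS} studied such equations for arbitrary slits in multiply connected domains. We refer to \cite{Roth} for a survey. These methods give conditions that an extremal function has to satisfy, but they do not say how large the maximum of a general functional is.

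Let $H(\D)$ be the space of holomorphic functions on $\D$ with locally uniform convergence. To know the maxima over $S$ of all continuous linear functionals on $H(\D)$ is the same as to know the closed convex hull $\coS$. The study of this set began with L. Brickman \cite{Brickman}. For the starlike functions, the corresponding hull is generated by the Koebe functions
\[
k_\eta(z)=\frac{z}{(1-\eta z)^2},\qquad |\eta|=1,
\]
see \cite{BMW}. For $S$ these functions do not suffice, even if one integrates them against complex measures \cite{MacGregor}.

A function $f\in S$ is a \emph{support point} if it maximizes $\Re L$ over $S$ for some continuous linear functional $L$ that is not constant on $S$. The basic result on support points is due to A. Pfluger \cite{Pfluger} and to Brickman and D. Wilken \cite{BW}; see also \cite[Chapter 10]{Duren}.

\begin{satz}\label{A}
Let $f$ be a support point for $L$. Then $f$ is holomorphic on $\overline\D$ except for a double pole at one point of $\partial\D$. The set $\Gamma=\C\setminus f(\D)$ is a regular analytic arc that runs with strictly increasing modulus from a tip $w_0$ to $\infty$, and its angle with the radial direction is at most $\pi/4$. Along $\Gamma\setminus\{w_0\}$,
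\begin{equation}\label{schiffer}
\Phi(w)\,\frac{dw^2}{w^2}>0,\qquad\text{where}\quad \Phi(w)=L\Big(\frac{f^2}{f-w}\Big).
\end{equation}
\end{satz}

Theorem \ref{A} leaves two questions open. How large is the maximum of $\Re L$? And which of its properties of $\Gamma$, apart from the angle bound, hold uniformly in $L$?

We answer the first question up to an absolute factor. Put
\[
\Dir(U)=\int_\D|U'|^2\,dA,\qquad \|U\|=\sup_\D|U|+\Dir(U)^{1/2}.
\]
Since $a_0$ and $a_1$ are constant on $S$, it is enough to consider functionals $L(f)=\sum_{n\ge2}c_na_n$ with $\limsup|c_n|^{1/n}<1$. We define
\[
M(L)=\max_{f\in S}\Re L(f),\qquad N(L)=\sup\big\{|L(k_\eta U)|\;:\;|\eta|=1,\ \|U\|\le1\big\}.
\]
With $T_j(\eta)=\sum_{n>j}(n-j)c_n\eta^n$ and $c_1=0$, we also define
\[
E(L)=\sup_{|\eta|=1}\ \inf_{b}\ \bigg[\sum_{j\ge0}|b_j-b_{j+1}|+\Big(\sum_{j\ge0}\frac{|T_j(\eta)-b_j|^2}{j+1}\Big)^{1/2}\bigg],
\]
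where $b$ runs through the complex sequences that tend to $0$.

\begin{theorem}\label{main}
There is an absolute constant $C$ such that, for every $L$,
\[
C^{-1}N(L)\le M(L)\le C\,N(L)\qquad\text{and}\qquad C^{-1}E(L)\le M(L)\le C\,E(L).
\]
\end{theorem}

By the Hahn--Banach theorem, the first pair of inequalities has the following geometric form.

\begin{corollary}
Let $\mathcal K$ be the closed convex hull of the functions $k_\eta U-U(0)z$ with $|\eta|=1$ and $\|U\|\le1$. Then
\[
z+C^{-1}\mathcal K\ \subset\ \coS\ \subset\ z+C\,\mathcal K .
\]
\end{corollary}

\begin{remark}
The quantity $E(L)$ is an explicit convex expression in the numbers $c_n$, and univalence no longer appears in it. For $L=a_n$, the choice $b_j=T_j(\eta)$ gives $E(L)\le n$, which is the order in Littlewood's bound for $|a_n|$. The corollary determines, up to the factor $C$, the maximum of $p(f-z)$ over $S$ for every continuous seminorm $p$. It also shows that $z+C^{-2}e^{i\theta}(f-z)\in\coS$ for all $f\in S$ and $\theta\in\R$. We have not computed $C$, so no sharp inequality follows from our results.
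\end{remark}

Our second theorem concerns the second question.

\begin{theorem}\label{curv}
There is an absolute constant $C$ with the following property. Let $f$ be a support point of $S$ or an extreme point of $\coS$. Then:
\begin{enumerate}
\item[(a)] $f=k_\eta U$ with $|\eta|=1$ and $\|U\|\le C$.
\item[(b)] The set $\C\setminus f(\D)$ is an arc. Away from its tip $w_0$ it is locally of class $C^{1,1}$, and its curvature satisfies
\[
|\kappa(w)|\le\frac{C}{|w-w_0|}\qquad\text{almost everywhere.}
\]
\end{enumerate}
\end{theorem}

\begin{remark}
W. Kirwan and R. Pell \cite{KP} showed that the extreme points of $\coS$ inherit the angle bound of Theorem \ref{A}. Extreme points need not be support points, see D. Hamilton \cite{Hamilton}. We know of no earlier curvature bound that is independent of the functional. By (b), a slit with a corner never belongs to an extreme point of $\coS$, however flat the corner is. We do not claim that the conditions in Theorem \ref{curv} are sufficient.
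\end{remark}

For a support point $f$, let $f_t(z)=e^tz+\dots$ map $\D$ onto the complement of a terminal subarc of $\Gamma$. Then $f_0=f$, and Loewner's equation
\begin{equation}\label{loewner}
\dot f_t(z)=zf_t'(z)\,\frac{\xi(t)+z}{\xi(t)-z}
\end{equation}
holds, where $\xi(t)\in\partial\D$ is the preimage of the tip. This driving function is the optimal control of the extremal problem.

\begin{corollary}\label{drive}
For each $t_0>0$ there is a constant $C(t_0)$ such that the driving function of every support point satisfies $|\dot\xi(t)|\le C(t_0)$ for all $t\ge t_0$.
\end{corollary}

Finally, we turn to multiply connected domains. Each circular slit disk as in \cite{BS} is conformally equivalent to a domain $\Omega\ni0$ that is obtained from $\D$ by removing finitely many disjoint closed disks. Let $S(\Omega)$ be the class of univalent $f:\Omega\to\C$ with $f(0)=0$ and $f'(0)=1$, and define $\|U\|_\Omega$ like $\|U\|$.

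\begin{theorem}\label{multi}
For every continuous linear functional $L$ on $H(\Omega)$, the quantities
\[
\max_{f\in S(\Omega)}|L(f)|\qquad\text{and}\qquad \sup\Big\{\Big|L\Big(\frac{z\,U(z)}{(z-p)^2}\Big)\Big|\;:\;p\in\partial\Omega,\ \|U\|_\Omega\le1\Big\}
\]
are comparable, with constants that depend only on $\Omega$.
\end{theorem}

Several classical ideas enter the proofs. The upper bound for $M(L)$ uses a local form of the area argument behind Hayman's regularity theorem and Bazilevich's inequality, see \cite[Chapter 5]{Duren}. The lower bound uses quasiconformal sewing and Lipschitz truncation. The curvature bound combines Brickman's decomposition \cite{Brickman} with Harnack's inequality along holomorphic families, in the manner of Lehto's majorant principle \cite{Lehto}.

Section 2 collects the tools and compares $E(L)$ with a variant of $N(L)$. The two halves of Theorem \ref{main} are proved in Sections 3 and 4. Section 5 contains the proofs of Theorem \ref{curv} and Corollary \ref{drive}, and Section 6 that of Theorem \ref{multi}.

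\section{The setting for the proof}

We write $A\lesssim B$ or $A=O(B)$ if $|A|\le CB$ with an absolute constant $C$, and $A\asymp B$ if both $A\lesssim B$ and $B\lesssim A$. We put $k=k_1$, $\|g\|_1=\int_\D|g|\,dA$, and we use the symbol $k_\eta$ for all $|\eta|\le1$; these functions belong to $S$. Unless stated otherwise, $L(1)=L(z)=0$. We abbreviate $M=M(L)$, and similarly for $N$ and $E$. These numbers do not change if $L(g)$ is replaced by $L(\bar\eta g(\eta z))$ with $|\eta|=1$.

We will use the coordinates
\[
\zeta=\frac{1+z}{1-z},\qquad W=\zeta^2=4k(z)+1,\qquad \omega=x+iy=\log W .
\]
The last one maps $\D$ onto the strip $P=\{|y|<\pi\}$, and we identify functions on $\D$ with functions on $P$. The Dirichlet integral is the same in both coordinates. Since $\Re\zeta>0$,
\begin{equation}\label{area}
|W|\,dA(z)=\Big|\frac{\zeta}{1+\zeta}\Big|^4dA(\omega)\le dA(\omega).
\end{equation}

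The following standard facts will be needed.

\begin{enumerate}
\item[(F1)] A $K$-quasiconformal map of $\C$ is quasisymmetric, with data depending only on $K$. In particular, after normalization at two points, the map and its inverse are uniformly H\"older continuous on bounded sets. A $K$-quasiconformal self-map of $\D$ that fixes $0$ extends to $\C$ by reflection. The Beltrami equation has homeomorphic solutions, and normalized solutions depend holomorphically on the coefficient. See \cite{AIM}.
\item[(F2)] For real $v_1\in W^{1,2}(\R^2)$ and $\lambda>0$ there is a function $v_2$ with $\|v_2\|_{W^{1,\infty}}\le\lambda$ such that $\{v_1\ne v_2\}$ has area $O(\lambda^{-2}\|v_1\|^2_{W^{1,2}})$. See \cite{AF}.
\item[(F3)] (Prawitz) For $\psi\in S$ and $p>0$,
\[
\frac1{2\pi}\int_0^{2\pi}|\psi(re^{i\theta})|^p\,d\theta\le p\int_0^r\max_{|z|=t}|\psi(z)|^p\,\frac{dt}t .
\]
See \cite[Chapter 2]{Duren}.
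\item[(F4)] (Privalov) Let $H$ be holomorphic on $\overline\D$ with $H(0)=0$. Suppose that $\Im H$ is bounded on $\partial\D$ and H\"older continuous, with exponent less than $1$, on an arc. Then $H$ is bounded and H\"older continuous in a neighborhood in $\overline\D$ of the midpoint of the arc. The neighborhood and the bounds depend only on these data.
\end{enumerate}

We also need the Cauchy transform on the cylinder $Z=\C/2\pi i\mathbb Z$, which arises from $\overline P$ by gluing the two edges. It is given by
\[
\mathcal Tg(\omega)=\frac1\pi\int_Z\frac{g(\omega')}{1-e^{\omega'-\omega}}\,dA(\omega'),\qquad \db\,\mathcal Tg=g .
\]
The mean of $\mathcal Tg$ over $y$ is $b_g(x)=\frac1\pi\int_{\{x'<x\}}g\,dA$. The function $(1-e^{-\omega})^{-1}-\mathbf 1_{\{x>0\}}$ belongs to $L^1(Z)\cap L^{3/2}(Z)$. Therefore
\begin{equation}\label{cauchy}
\|\mathcal Tg-b_g\|_{L^1}+\sup|b_g|+\operatorname{Var}b_g\lesssim\|g\|_{L^1},\qquad \|\mathcal Tg-b_g\|_{L^\infty}\lesssim\|g\|_{L^3}.
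\end{equation}
The operator $\mathcal B=\partial\,\mathcal T$ has the kernel $-1/(4\pi\sinh^2(\omega/2))$. This kernel decays exponentially, and near $0$ it differs from the planar Beurling kernel by a bounded function. So $\mathcal B$ is bounded on $L^2(Z)$ and on $L^3(Z)$.

The first lemma identifies error terms on which $L$ is controlled by $M$.

\begin{lemma}\label{basic}
Let $g\in H(\D)$.
\begin{enumerate}
\item[(a)] $|L(k_\eta)|\lesssim M$ for $|\eta|\le1$.
\item[(b)] $|L(g)|\lesssim M\|g\|_1$.
\item[(c)] If $b:\R\to\C$ is locally absolutely continuous and of bounded variation, then
\[
|L(g)|\lesssim M\big(\sup|b|+\operatorname{Var}b+\|g-k\,b(x)\|_1\big).
\]
\end{enumerate}
\end{lemma}

\begin{proof}
Let $\ell(\eta)=L(k_\eta)=\sum_{n\ge2}nc_n\eta^{n-1}$ and $A=\max_{\overline\D}|\ell|$. Since $\Re\ell\le M$ and $\ell(0)=0$, we have $n|c_n|\le2M$. Bergman's reproducing formula for $(g-g(0))/z$ reads
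\[
g(z)-g(0)=\frac1\pi\int_\D\frac{g(w)-g(0)}{w}\,k_{\bar w}(z)\,dA(w).
\]
Hence $|L(g)|\lesssim A\|g\|_1$, and (b) will follow from (a).

To prove (a), let $G(\zeta)=\sqrt{(\zeta+2i)^2+t}+2i\sqrt t$ with $t>0$. This is a univalent self-map of the right half-plane, and $G(\zeta)-\zeta$ is bounded. Thus
\[
\psi=\frac{G(\zeta)^2-G(1)^2}{4G(1)G'(1)}\in S,\qquad \psi=a\,k+g_0,\qquad a=\frac1{G(1)G'(1)},
\]
where $g_0(z)=O(|1-z|^{-1})$, so that $\|g_0\|_1<\infty$. As $t\to\infty$, $1/a$ tends to $(1+2i)^2=-3+4i$. Fix $t$ such that $\Re a<0$ and $\Im a\neq0$.

Given $\delta>0$, approximate $g_0$ within $\delta$ in the norm $\|\cdot\|_1$ by a polynomial. Since $\bar\eta\psi(\eta z)\in S$ for $|\eta|=1$, and $n|c_n|\le2M$, we obtain
\[
\Re\big(a\,\ell(\eta)\big)\le C_\delta M+O(\delta A).
\]
The function $\overline{\psi(\bar z)}$ gives the same bound with $\bar a$ in place of $a$. Now $|\ell|\lesssim\max\{\Re\ell,\Re(a\ell),\Re(\bar a\ell)\}$. So $A\lesssim C_\delta M+\delta A$, and a small $\delta$ gives (a).

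For (c), put $\kappa_t=0$ if $t\le0$. If $t>0$, put $\kappa_t=k_{1-\delta}$ with $\delta=e^{-t/2}$. We claim that
\[
\|k\mathbf 1_{\{x<t\}}-\kappa_t\|_1\lesssim1 .
\]
For $t\le0$ this holds because $k$ is bounded on $\{x<0\}$. Let $t>0$. On $\{x<t\}$ we have $|1-z|\ge\delta$ and $|k-\kappa_t|\lesssim\delta|1-z|^{-3}$. On $\{x\ge t\}$ we have $|1-z|\le2\delta$ and $|\kappa_t|\le\delta^{-2}$. This proves the claim.

Hence the holomorphic function $g_1=b(\infty)k-\int_\R\kappa_t\,b'(t)\,dt$ satisfies $\|g_1-k\,b(x)\|_1\lesssim\operatorname{Var}b$. Apply (a) to $g_1$ and (b) to $g-g_1$.
\end{proof}

It is convenient to require boundedness of $U$ along one radius only. Let
\[
N^*=\sup\big\{|L(k_\eta U)|\;:\;|\eta|=1,\ \Dir(U)\le1,\ |U(r\bar\eta)|\le1\text{ for }0\le r<1\big\}.
\]
The admissible functions form a bounded subset of $H(\D)$, so $N\le N^*<\infty$.

\begin{lemma}\label{dual}
$N^*\asymp E$.
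\end{lemma}

\begin{proof}
Fix $\eta$. Write $U(z)=\sum U_j(\eta z)^j$ and $s_J=U_0+\dots+U_J$. Then
\[
L(k_\eta U)=\bar\eta\sum_jU_jT_j(\eta).
\]
If $\frac1{J+2}\le1-r\le\frac1{J+1}$, the Cauchy--Schwarz inequality gives
\[
|U(r\bar\eta)-s_J|\le(1-r)\sum_{j\le J}j|U_j|+\sum_{j>J}|U_j|r^j\lesssim\Dir(U)^{1/2}.
\]
So, up to absolute factors, the constraints in $N^*$ may be replaced by
\[
\sum(j+1)|U_j|^2\le1,\qquad\sup_J|s_J|\le1 .
\]
These constraints are preserved by truncation, so finitely supported sequences $(U_j)$ suffice. Summation by parts, $\sum b_jU_j=\sum(b_j-b_{j+1})s_j$, now gives $N^*\lesssim E$.

For the converse, embed $(U_j)\mapsto((U_j),(s_J))$ into the direct sum of the weighted space $\ell^2$ and the space of convergent sequences. By the Hahn--Banach theorem, $T_j(\eta)=e_j+\beta_\infty+\sum_{i\ge j}\beta_i$ with
\[
\Big(\sum\frac{|e_j|^2}{j+1}\Big)^{1/2}+|\beta_\infty|+\sum|\beta_i|\lesssim N^* .
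\]
Since $T_j(\eta)\to0$ and $\sum1/(j+1)=\infty$, we must have $\beta_\infty=0$. The choice $b_j=\sum_{i\ge j}\beta_i$ gives $E\lesssim N^*$.
\end{proof}

Theorem \ref{main} is thus reduced to the two inequalities $M\lesssim N$ and $N^*\lesssim M$.

\section{The upper bound}

If $L\neq0$, then $M$ is attained at a support point. So $M\lesssim N$ is a consequence of the following proposition.

\begin{proposition}\label{upper}
If $f$ is a support point with pole $\bar\eta$, then $\|f/k_\eta\|\lesssim1$.
\end{proposition}

\begin{proof}
We may assume $\eta=1$. By Theorem \ref{A}, $u=\log(f/k)$ is holomorphic on $\overline\D$ with $u(0)=0$.

\step{1} We first straighten the slit. By Theorem \ref{A}, $\Gamma=\{e^{X+ia(X)}:X\ge\log|w_0|\}$, where $a$ has Lipschitz constant at most $1$. Extend $a$ to $\R$ by a constant and put
\begin{equation}\label{shear}
\Theta(w)=w\,e^{i(\pi-a(\log|w|))},\qquad h=k^{-1}\circ\frac{\Theta\circ f}{4|w_0|}.
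\end{equation}
In logarithmic coordinates $\Theta$ is a shear of slope at most $1$. So it is $3$-quasiconformal and uniformly bi-Lipschitz. It preserves the modulus and maps $\Gamma$ onto $(-\infty,-|w_0|]$. Hence $h$ is a $3$-quasiconformal self-map of $\D$ that fixes $0$ and $1$, and $|f|=4|w_0|\,|k\circ h|$.

On $\D$ we have $\min\{1,|k(p)|\}\asymp|p|$ and $\max\{1,|k(p)|\}\asymp|1-p|^{-2}$. Thus $|f(z)|\le|f(z')|$ implies
\[
|h(z)|\lesssim|h(z')|\qquad\text{and}\qquad|1-h(z')|\lesssim|1-h(z)| .
\]
By quasisymmetry, $|z|\lesssim|z'|$ and $|1-z'|\lesssim|1-z|$. So there is an absolute constant $C_0$ with
\begin{equation}\label{mono}
|f(z)|\le|f(z')|\quad\Longrightarrow\quad|k(z)|\le e^{C_0}|k(z')| .
\end{equation}

\step{2} Fix $z'\in\D\setminus\{0\}$, and let $t=\log|f(z')|$. For $s<t$ put $R=\{e^s<|f|<e^t\}$. We have
\[
|u'|^2=|f'/f|^2+|k'/k|^2-2\,\nabla\log|f|\cdot\nabla\log|k| .
\]
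Since $\Gamma$ has zero area, the first term has integral $2\pi(t-s)$ over $R$.

The function $\arg k$ is constant on $\partial\D\setminus\{1\}$. By the argument principle, the flux of $\nabla\log|k|$ through each level curve of $|f|$ in $\D$ is therefore $2\pi$. By the coarea formula, $\nabla\log|f|\cdot\nabla\log|k|$ also has integral $2\pi(t-s)$.

By \eqref{mono}, $k$ maps $R$ injectively into the annulus $e^{s-o(1)}<|w|\le e^{C_0}|k(z')|$, where $o(1)\to0$ as $s\to-\infty$. So the integral of the second term is at most $2\pi(C_0+\log|k(z')|-s+o(1))$. Letting $s\to-\infty$ we get
\begin{equation}\label{local}
\int_{\{|f|<|f(z')|\}}|u'|^2\,dA\le2\pi\big(C_0-\Re u(z')\big).
\end{equation}

\step{3} In particular $\Re u\le C_0$. The open set $\{\Re u>-\lambda\}$ is covered by the nested sets $\{|f|<|f(z')|\}$ with $\Re u(z')>-\lambda$, because $|f|$ has no local maximum. By \eqref{local}, the integral of $|u'|^2$ over it is at most $2\pi(C_0+\lambda)$. Consequently
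\[
\Dir(e^u)=\int_{-C_0}^\infty2e^{-2\lambda}\int_{\{\Re u>-\lambda\}}|u'|^2\,dA\,d\lambda\le\pi e^{2C_0}. \qedhere
\]
\end{proof}

\section{The lower bound}

It remains to prove $N^*\lesssim M$. Given $U$, we need univalent functions that are close to $k(1+\eps U)$ in a sense that $L$ can detect. We proceed as follows.
\begin{enumerate}
\item We reduce to a function $u$ whose variation slides the two sides of the Koebe slit along each other, and we approximate this motion by a Lipschitz one.
\item We sew the displaced sides together. This gives a univalent function $F=We^{\tilde u}$.
\item We estimate $\tilde u$ and $\tilde u-\eps u$.
\item We deduce that $L(F)=4\eps L(ku)+O(M+\eps^{4/3}N^*)$.
\item We normalize $F$ at two different points and absorb the error.
\end{enumerate}

\begin{proof}[Proof of Theorem \ref{main} (lower bound)]
${}$

\step{1} Let $U$ be admissible for $N^*$. We may assume $\eta=1$. Passing to $U(rz)$ with $r\to1$, we may also assume that $U$ is holomorphic on $\overline\D$. With $U^*(z)=\overline{U(\bar z)}$ we have
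\[
U=\frac{U-U^*}2+i\,\frac{U+U^*}{2i},
\]
and both fractions are purely imaginary on $(-1,1)$. So let $u$ be holomorphic on $\overline\D$ and purely imaginary on $(-1,1)$, with $\Dir(u)\le1$ and $|u|\le1$ on $[0,1)$. It suffices to show that
\begin{equation}\label{goal}
|L(ku)|\lesssim M/\eps+\eps^{1/3}N^*
\end{equation}
for all $\eps$ below an absolute constant. Indeed, we can then take the supremum over $U$, fix a small $\eps$ and use $N^*<\infty$.

On $P$, the function $\Re u$ is odd in $y$ and $\Im u$ is even. Poincar\'e's inequality gives $\|\Re u\|_{W^{1,2}(P)}\lesssim1$. Together with the mean value property, it also gives
\begin{equation}\label{ubounds}
\|u\|_1\lesssim1,\qquad \int_{\{0<x<1\}}|u|\,dA(\omega)\lesssim1,\qquad \int_{-\pi}^{\pi}u(x+iy)\,dy=O(1)\quad(x\ge0).
\end{equation}
Let $\chi(x)=\min\{1,\max\{x,0\}\}$ and $v_1=-\eps\chi\Re u$. Then $\|v_1\|_{W^{1,2}(P)}\lesssim\eps$. Moreover $v_1\in W^{1,1}(P)$, because $\Re u$ and $u'$ decay exponentially as $x\to+\infty$.

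Fix an absolute constant $\lambda\le1/4$ such that $\lambda\mathcal B$ has norm at most $1/2$ on $L^2(Z)$ and on $L^3(Z)$. Extend $v_1$ to $\R^2$ and apply (F2) with $\lambda/2$. The resulting function differs from $v_1$ on a set of area $O(\eps^2)$, so by the Cauchy--Schwarz inequality the difference has $W^{1,1}$-norm $O(\eps^2)$. After a slow cutoff at large $|x|$ we obtain a real function $v$ with compact support in $\overline P$ and
\begin{equation}\label{v}
\|v\|_{W^{1,\infty}}\le\lambda,\qquad\|v\|_{W^{1,2}}\lesssim\eps,\qquad\|v-v_1\|_{W^{1,1}}\lesssim\eps^2 .
\end{equation}
By interpolation and Sobolev's inequality, $\sup|v|\lesssim\|v\|_{W^{1,3}}\lesssim\eps^{2/3}$.

\step{2} The maps $\omega\mapsto\omega+sv(\omega)$, $0\le s\le1$, are uniformly bi-Lipschitz self-maps of $P$. Let $h(\omega)=\omega+v(\omega)$. Its Beltrami coefficient $\mu=\db v/(1+\partial v)$ has compact support, and $|\mu|\le\lambda$. We regard $\mu$ as a function on $Z$.

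By (F1) there is a quasiconformal map $\Psi$ of $\C$, conformal near $0$ and $\infty$, with $\Psi(0)=0$ and $\Psi'(0)=1$, such that $\Psi(e^\omega)$ has the Beltrami coefficient $\mu$. Write $\Psi(e^\omega)=e^{\omega+\varphi(\omega)}$, where $\varphi$ is bounded and continuous on $Z$ and tends to $0$ as $x\to-\infty$. Then
\[
F=\Psi\circ\exp\circ\,h^{-1}
\]
is holomorphic and injective on $P$. We have
\begin{equation}\label{F}
F=We^{\tilde u},\qquad\text{where}\quad\tilde u\circ h=\varphi-v .
\end{equation}

\step{3} Let $g=\db\varphi$. By Liouville's theorem $\varphi=\mathcal Tg$, so the Beltrami equation becomes $g=\mu(1+\mathcal Bg)$. The Neumann series gives $\|g\|_{L^2}\lesssim\eps$ and $\|g\|_{L^3}\lesssim\eps^{2/3}$. It follows that
\begin{equation}\label{g}
\Dir(\tilde u)\lesssim\eps^2,\qquad\|g-\db v\|_{L^1}\lesssim\|\nabla v\|_{L^2}^2+\|\nabla v\|_{L^2}\|\mathcal Bg\|_{L^2}\lesssim\eps^2 .
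\end{equation}

Now put
\[
\varphi_1=i\eps\chi\Im u=\eps\chi u+v_1 .
\]
Since $\Im u$ is even in $y$, this is a bounded Lipschitz function on the cylinder $Z$. It vanishes for $x\le0$, and its gradient decays exponentially. So $\varphi-\varphi_1=\mathcal Te$, where
\[
e=g-\db\varphi_1=(g-\db v)+\db(v-v_1)-\tfrac12\eps\chi'u .
\]
By \eqref{ubounds}, \eqref{v} and \eqref{g}, $\|e\|_{L^1}\lesssim\eps$.

The mean of $\varphi$ over $y$ is $b_e$ plus the mean of $\varphi_1$, so it is $O(\eps)$ by \eqref{ubounds}. The second estimate in \eqref{cauchy}, applied to $g$, then gives $\sup|\varphi|\lesssim\eps^{2/3}$. Hence
\begin{equation}\label{sup}
\sup|\tilde u|\lesssim\eps^{2/3}.
\end{equation}
Finally, \eqref{F} gives
\begin{equation}\label{split}
\tilde u-\eps u=(\tilde u-\tilde u\circ h)+\mathcal Te+(v_1-v)-\eps(1-\chi)u .
\end{equation}
Integrating $\tilde u'$ along horizontal segments, we find
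\[
\|\tilde u-\tilde u\circ h\|_{L^1(P)}\lesssim\|v\|_{L^2}\Dir(\tilde u)^{1/2}\lesssim\eps^2 .
\]

\step{4} Multiply \eqref{split} by $W=4k+1$. Use \eqref{area} and \eqref{cauchy} for the first three terms. For the last one, use \eqref{ubounds} and the fact that $W$ is bounded on $\{x\le1\}$. We obtain
\[
\big\|W(\tilde u-\eps u)-4k\,b_e(x)\big\|_1\lesssim\eps,\qquad\sup|b_e|+\operatorname{Var}b_e\lesssim\eps .
\]
By Lemma \ref{basic} (c), $L(W\tilde u)=\eps L(Wu)+O(\eps M)$. By parts (a) and (b) of the same lemma, $L(W)=O(M)$ and $L(Wu)=4L(ku)+O(M)$.

The remainder $Y=e^{\tilde u}-1-\tilde u$ satisfies $\|Y\|\lesssim\eps^{4/3}$, by \eqref{g} and \eqref{sup}. So $L(WY)=4L(kY)+L(Y)=O(\eps^{4/3}N^*+M)$. Altogether,
\begin{equation}\label{LF}
L(F)=4\eps L(ku)+O\big(M+\eps^{4/3}N^*\big).
\end{equation}
In particular, $|L(F)|\lesssim M+\eps N^*$.

\step{5} For $0\le s\le1$, let $\tau_s$ be the automorphism of $\D$ given by $\zeta\mapsto\zeta+is$. These maps form the flow of the vector field $i(1-z)^2/2$, and $|\tau_s'|\asymp1$. In the coordinate $z$ we have $|F'(z)||1-z|^2\lesssim|1-z|^{-1}+|\tilde u'(z)|$. Hence
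\[
\|F\circ\tau_s-F\|_1\lesssim\int_\D|F'(z)||1-z|^2\,dA\lesssim1,
\]
and so $L(F\circ\tau_s)=L(F)+O(M)$.

By \eqref{sup} and Cauchy's estimate,
\[
d_s:=(F\circ\tau_s)'(0)=4(1+is)\big(1+O(\eps^{2/3})\big).
\]
The function $(F\circ\tau_s-F(\tau_s(0)))/d_s$ belongs to $S$, so $\Re\big(L(F\circ\tau_s)/d_s\big)\le M$. With \eqref{LF} this yields
\[
\eps\,\Re\frac{L(ku)}{1+is}\le C\big(M+\eps^{4/3}N^*\big).
\]
The same holds for $-u$ in place of $u$. The two choices $s=0$ and $s=1$ now give \eqref{goal}.
\end{proof}

\section{The curvature bound}

The main difficulty is to bound $|\Phi|$ from below. For this we use the following lemma. A $K$-quasidisk is the image of $\D$ under a $K$-quasiconformal map of the sphere.

\begin{lemma}\label{harnack}
Let $\Lambda$ be a continuous linear functional on $H(\D)$, let $c\in\R$, and suppose that $\Delta=c-\Re\Lambda$ is nonnegative on $S$. If $\psi\in S$ maps $\D$ onto a $3$-quasidisk, then
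\[
\Delta(\psi)\ge\frac{\Delta(\operatorname{id})}{36}\qquad\text{and}\qquad|\psi(z)|\le\frac{|z|}{(1-|z|)^{17/9}} .
\]
\end{lemma}

\begin{proof}
The function $\psi$ has a $9$-quasiconformal extension to the sphere. Its Beltrami coefficient $\mu$ satisfies $|\mu|\le4/5$. Let $1/\eta$ be the preimage of $\infty$, so that $|\eta|\le1$.

For $|t|<1$, let $\psi^t$ be the solution for the coefficient $\frac54t\mu$ that restricts to an element of $S$ and maps $1/\eta$ to $\infty$. Then $\psi^t$ is holomorphic in $t$, with $\psi^{4/5}=\psi$ and $\psi^0=z/(1-\eta z)$. The functions
\[
t\mapsto\Delta(\psi^t)\qquad\text{and}\qquad t\mapsto\log\frac{|z|}{(1-|z|)^2|\psi^t(z)|}
\]
are harmonic and nonnegative. By Harnack's inequality, their values at $4/5$ are at least $1/9$ of their values at $0$.

This gives the second claim. For the first, note that $\psi^0=\int_0^1k_{r\eta}\,dr$, and that $\Delta(k_{r\eta})\ge\frac{1-r}{1+r}\Delta(\operatorname{id})$, again by Harnack's inequality. So $\Delta(\psi^0)\ge\Delta(\operatorname{id})/4$.
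\end{proof}

\begin{proof}[Proof of Theorem \ref{curv}]
In steps 1)--4), $f$ is a support point for $L$. Then (a) is Proposition \ref{upper}. To prove (b), fix $p\in\Gamma\setminus\{w_0\}$.

\step{1} We localize the problem at $p$. In the coordinate $q=1/w$, the slit becomes an arc from $1/w_0$ to $0$. It still has monotone modulus and makes an angle of at most $\pi/4$ with the radial direction. Put
\[
q_0=1/p,\qquad r=\tfrac12\min\{|q_0|,|q_0-1/w_0|\}.
\]
Follow the arc from $q_0$ in both directions until it first meets the circle $|q-q_0|=r$. Let $\gamma$ be this subarc, written in the coordinate $s=(q-q_0)/r$.

Then $\gamma\subset\overline\D$ is an analytic arc through $0$ whose endpoints $\alpha,\beta$ lie on $\partial\D$. Each of its subarcs is at most $\sqrt2$ times as long as its chord. Its tangent angle $\vartheta$ has oscillation $O(1)$. By \eqref{shear}, $\gamma$ is the image of $[-1,1]$ under a $3$-quasiconformal map $\Sigma$ of $\C$.

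Let $G(z)=\rho/z+\dots$, $\rho>0$, map $\D$ conformally onto the complement of $\gamma$ in the sphere. Then $1/4\le\rho\le1$. The map $\chi=G^{-1}\big((1/f-q_0)/r\big)$ is a univalent self-map of $\D$ with $\chi(0)=0$ and $\chi'(0)=\rho r$. Define
\[
\Lambda(\psi)=\frac{L(\psi\circ\chi)}{\rho r},\qquad\Delta(\psi)=\Re\big(L(f)-\Lambda(\psi)\big),\qquad m=\Delta(\operatorname{id}).
\]
Then $\Delta\ge0$ on $S$. Also $m>0$, since the bounded function $\chi/(\rho r)$ is not a support point. The functional $\Lambda_0(g)=\Lambda(g-g(0)-g'(0)z)$ satisfies $M(\Lambda_0)\le m$, so Lemma \ref{basic} applies to it with the constant $m$.

For $s\in\gamma$ let $\psi_s=\rho/(G-s)\in S$. With $w=1/(q_0+rs)$ we have $\psi_s\circ\chi/(\rho r)=wf/(w-f)$. Therefore
\[
Q(s):=L(f)-\Lambda(\psi_s)=\Phi(w).
\]
By \eqref{schiffer},
\begin{equation}\label{angle}
2\vartheta(s)=2\arg(q_0+rs)-\arg Q(s)\pmod{2\pi}.
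\end{equation}
We will show that $|Q(0)|\gtrsim m$ and $|Q'(0)|\lesssim m$.

\step{2} Let $s\in\gamma$ with $|s|\le1/2$. The function $\psi_s$ omits an arc through $\infty$ with the endpoints $A=\rho/(\alpha-s)$ and $B=\rho/(\beta-s)$. Following Brickman, put
\[
R=\sqrt{(\psi_s-A)(\psi_s-B)},\qquad d=R'(0),\qquad\psi^\pm=\frac{\psi_s\pm(R-R(0))}{1\pm d}.
\]
Here $d^2=(A+B)^2/(4AB)$. So $d\ne\pm1$ and $|d|\lesssim1$, and
\begin{equation}\label{brick}
\psi_s=\frac{1+d}2\,\psi^++\frac{1-d}2\,\psi^- .
\end{equation}

The functions $\psi_s\pm R$ are the two lifts of $\psi_s$ under the rational map $J(y)=(y^2-AB)/(2y-A-B)$, which has degree two and the critical values $A,B$. So they are univalent, and they map onto the two sides of the $J$-preimage of the omitted arc. The map $\rho/(\Sigma-s)$ sends $\pm1$ to $A,B$. It therefore lifts, through the double covers $j(y)=(y+1/y)/2$ and $J$, to a $3$-quasiconformal map of the sphere. This lift sends $\partial\D$ onto that preimage. Hence $\psi^\pm\in S$ map onto $3$-quasidisks.

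For $s=0$ we have $|A|=|B|$, so $-1<d<1$ and \eqref{brick} is a convex combination. By Lemma \ref{harnack},
\begin{equation}\label{lowQ}
\Re Q(0)=\Delta(\psi_0)\ge m/36 .
\end{equation}
For all $s\in\gamma$ with $|s|\le1/2$, the same lemma gives $|\psi_s(z)|\lesssim|z|(1-|z|)^{-17/9}$. Put $\sigma=1/36$, so that $\frac{17}9(1+\sigma)<2$. By (F3), $\int_\D|\psi_s|^{1+\sigma}dA\lesssim1$.

\step{3} Let $s,s'\in\gamma$ with $|s|,|s'|\le1/2$. From $\psi_s-\psi_{s'}=(s-s')\psi_s\psi_{s'}/\rho$ we get
\[
|\psi_s-\psi_{s'}|\lesssim|s-s'|^\sigma\big(|\psi_s|+|\psi_{s'}|\big)^{1+\sigma}.
\]
This difference vanishes to second order at $0$. So Lemma \ref{basic} (b) for $\Lambda_0$ gives
\[
|Q(s)-Q(s')|\lesssim m|s-s'|^\sigma .
\]
By \eqref{lowQ} and \eqref{angle}, $\vartheta$ is H\"older continuous, with absolute constants, on a subarc of fixed length centered at $0$.

\step{4} Let $z_1,z_2\in\partial\D$ be the two preimages of $0$ under $G$, and let $e_1,e_2$ be the preimages of $\alpha,\beta$. We can write $G=\Sigma\circ j\circ h_1$, where $h_1$ is a $3$-quasiconformal self-map of $\D$ that fixes $0$. By (F1), $G$ is uniformly H\"older continuous on $\partial\D$. Hence $|z_i-e_l|\gtrsim1$, and $|z_1-z_2|\gtrsim1$ because $e_1,e_2$ separate $z_1$ from $z_2$. Applying (F1) to the inverse maps, we see that $|G|\gtrsim1$ outside any neighborhoods of $z_1,z_2$ of fixed size.

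Since $\gamma$ is analytic,
\[
H(z)=\log\frac{-z^2G'(z)}{\rho(1-\bar e_1z)(1-\bar e_2z)}
\]
is holomorphic on $\overline\D$, and $H(0)=0$. On $\partial\D$, the argument of $(1-\bar e_1z)(1-\bar e_2z)/z$ is constant modulo $\pi$. So $\Im H$ differs from $\vartheta\circ G$ by a constant there. Thus $\Im H=O(1)$, and by step 3) it is uniformly H\"older continuous near $z_1$ and $z_2$.

By (F4) there is an absolute constant $\sigma'>0$ such that, in fixed neighborhoods of these points,
\[
|G'(z_i)|\asymp1,\qquad G(z)=G'(z_i)(z-z_i)\big(1+O(|z-z_i|^{\sigma'})\big).
\]
Consequently, on all of $\D$,
\[
G^{-2}=\lambda_1k_{\bar z_1}+\lambda_2k_{\bar z_2}+O\big(|z-z_1|^{\sigma'-2}+|z-z_2|^{\sigma'-2}\big),\qquad\lambda_1,\lambda_2=O(1).
\]
The error is integrable. Since $Q'(0)=-\rho\Lambda_0(G^{-2})$, Lemma \ref{basic} (a) and (b) give $|Q'(0)|\lesssim m$.

Together with \eqref{lowQ}, this yields
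\[
\Big|\frac{\Phi'(p)}{\Phi(p)}\Big|\lesssim\frac1{r|p|^2}\le\frac4{|p-w_0|},
\]
where we used $|w_0|\le|p|$. By \eqref{schiffer}, the tangent angle of $\Gamma$ is $\arg w-\frac12\arg\Phi(w)$ modulo $\pi$. So $|\kappa(p)|\lesssim1/|p-w_0|$.

\step{5} The compact set $\coS$ is the closed convex hull of the support points. By Milman's theorem, each of its extreme points $f$ is a limit of support points $f_n$. Statement (a) passes to the limit by Montel's theorem and Fatou's lemma.

The slits of the $f_n$ are graphs $\arg w=a_n(\log|w|)$ with $|a_n'|\le1$, and the moduli of their tips lie in $[1/4,1]$. A subsequence converges to such a graph, and by the kernel theorem this graph is $\C\setminus f(\D)$. The functions $a_n'$ are uniformly Lipschitz on compact sets away from the tip. So they converge locally uniformly there, and (b) passes to the limit as well.
\end{proof}

\begin{proof}[Proof of Corollary \ref{drive}]
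In this proof the constants may depend on $t_0$. By the compactness used in step 5) and the kernel theorem, the tip of the slit of $f_t$ has modulus at least $(1+c)|w_0|$ for all $t\ge t_0$, with $c=c(t_0)>0$. So $|\kappa(w)|\lesssim1/|w|$ on the slit of $g=e^{-t}f_t\in S$. Its angle with the radial direction is therefore uniformly Lipschitz in arc length.

Let $p\in\partial\D$ be the pole of $g$ and $\xi=\xi(t)$. The construction \eqref{shear} applies to $g$. It shows that $|\xi-p|\gtrsim1$ and that $g$ is uniformly H\"older continuous near $\xi$. Write
\[
Y(z):=\frac{zg'(z)}{g(z)}=e^{H(z)}\,\frac{1-\bar\xi z}{1-\bar pz},\qquad H(0)=0 .
\]
On $\partial\D$, $\Im H$ differs by a constant from the angle between the slit and the radial direction. By (F4), $H$ is bounded near $\xi$, so $|g'(z)|\lesssim|z-\xi|$ there. It follows that $\Im H(z)-\Im H(\xi)=O(|z-\xi|^2)$ on $\partial\D$. The Schwarz integral formula now gives $|H'(\xi)|\lesssim1$.

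By reflection, \eqref{loewner} holds in a full neighborhood of $\xi$. It implies
\[
\dot Y=z\,\frac{\partial}{\partial z}\Big(e^H\,\frac{1+\bar\xi z}{1-\bar pz}\Big).
\]
Since $\xi$ is a simple zero of $Y$, we obtain
\[
|\dot\xi|=\Big|\frac{\dot Y(\xi)}{Y'(\xi)}\Big|=\Big|2H'(\xi)+\bar\xi+\frac{2\bar p}{1-\bar p\xi}\Big|\lesssim1 . \qedhere
\]
\end{proof}

\section{Multiply connected domains}

\begin{proof}[Proof of Theorem \ref{multi}]
Here the constants may depend on $\Omega$. Call the two quantities $A$ and $B$. All functions in their definitions vanish at $0$, so we may assume $L(1)=0$. For each boundary circle $C_j$, let $\phi_j$ be a M\"obius map that sends the side of $C_j$ containing $\Omega$ onto $\D$, with $\phi_j(0)=0$.

\step{1} We show $B\lesssim A$. If $\psi\in S$, then $\psi\circ\phi_j/\phi_j'(0)\in S(\Omega)$. In particular $|L(\phi_j)|\lesssim A$. Apply Theorem \ref{main} and Lemma \ref{basic} to the functional $g\mapsto L((g-g'(0)z)\circ\phi_j)$. We get
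\[
|L((k_\eta U)\circ\phi_j)|\lesssim A\|U\|,\qquad|L(g\circ\phi_j)|\lesssim A\|g\|_1 .
\]

Cauchy's formula splits each $g\in H(\Omega)$ as $\sum_jg_j\circ\phi_j$ with $g_j\in H(\D)$. Here $g-g_j\circ\phi_j$ is holomorphic and $O(\|g\|_{L^1(\Omega)})$ in a fixed neighborhood of $C_j$, and $g_j\circ\phi_j$ satisfies the same bound away from $C_j$. So $\|g_j\|_1\lesssim\|g\|_{L^1(\Omega)}$, and hence $|L(g)|\lesssim A\|g\|_{L^1(\Omega)}$.

Let $\|U\|_\Omega\le1$ and $p\in C_j$. The same splitting gives $U=V\circ\phi_j+O(|z-p|)$ with $\|V\|\lesssim1$. With $\bar\eta=\phi_j(p)$ we then have
\[
\frac{zU(z)}{(z-p)^2}=c\,(k_\eta V)\circ\phi_j+O\big(|z-p|^{-1}\big),\qquad c=O(1).
\]
The error is integrable, so $B\lesssim A$.

\step{2} We show $A\lesssim B$. Let $f\in S(\Omega)$, and let $C_j$ correspond to the complementary component of $f(\Omega)$ that contains $\infty$. By the Riemann mapping theorem, $f=\psi\circ\chi/\chi'(0)$. Here $\psi\in S$, and $\chi:\Omega\to\D$ is univalent with $\chi(0)=0$ and $|\chi|=1$ on $C_j$.

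The map $\chi$ extends univalently by reflection in $C_j$, and the family of all such extensions is compact. Therefore $|\chi'(0)|\asymp1$, the map $\chi$ is uniformly smooth and bi-Lipschitz near $C_j$, and $1-|\chi|\gtrsim1$ away from $C_j$. Moreover, the Dirichlet integral of $\chi$ is at most $\pi$.

Given $|\eta|=1$, let $p\in C_j$ be the point with $\chi(p)=\bar\eta$. By these properties, $V=(z-p)^2k_\eta(\chi(z))/z$ satisfies $\|V\|_\Omega\lesssim1$. Since
\[
(k_\eta U)\circ\chi=\frac{z\,V\cdot(U\circ\chi)}{(z-p)^2},
\]
we get $|L((k_\eta U)\circ\chi)|\lesssim B\|U\|$. The modulus of the functional $g\mapsto L(g\circ\chi)$ attains its maximum over $S$ at a support point. By Proposition \ref{upper}, this maximum is $O(B)$. Hence $|L(f)|\lesssim B$.
\end{proof}

\end{document}
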